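\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vv}{{\underline{v}}}
\newcommand{\ww}{{\underline{w}}}
\newcommand{\ut}{{\underline{t}}}
\newcommand{\mm}{{\underline{m}}}
\newcommand{\one}{{\underline{1}}}
\newcommand{\n}{{\mathbf{n}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}
{\par\smallskip\noindent{\bf Definition\/}:}{\par\smallskip}
\newenvironment{remark}
{\par\smallskip\noindent{\bf Remark\/}.}{\par\smallskip}
\newenvironment{proof}[1][Proof]
{\par\noindent{\bf #1\/}.}{ $\Box$\par\smallskip}

\title{Motivic Poincar\'e series and interpolation on curvettes.
\footnote{Math. Subject Class. 14H20, 32S99}}
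\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade expressed the generalized (motivic)
Poincar\'e series of a plane curve singularity through an embedded resolution.
We give a short elementary proof of their formula. Each summand is the measure
of the preimage of an explicit product of varieties under a linear map. This
map is surjective by a version of Lagrange interpolation, and its surjectivity
also yields the quadratic exponent in the formula. The two formulae of the same
authors for the divisorial filtration come out of the same computation.
\end{abstract}

\section*{Introduction}

Let $C=C_1\cup\ldots\cup C_r\subset(\C^2,0)$ be a reduced curve germ with
branches $C_k$. For $g\in\OO=\OO_{\C^2,0}$, denote by
$v_k(g)\in\Z_{\ge0}\cup\{\infty\}$ the order of $g$ on the normalization of
$C_k$. Integrating the monomial
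$\ut^{\,\vv(g)}=t_1^{v_1(g)}\cdots t_r^{v_r(g)}$ over $\PP\OO$ with respect to
the Euler characteristic, one obtains the Poincar\'e series of $C$. For $r>1$
this is the Alexander polynomial of the link of $C$ (see \cite{duke}).

In \cite{CDG}, Campillo, Delgado and Gusein-Zade lifted this integral to the
Grothendieck ring of varieties and computed the resulting series $P_g(\ut,q)$
from an embedded resolution of $C$ (Theorem~\ref{theo1} below). Their proof
uses a nonlinear map $\mathsf{Init}$ from functions to a semigroup built of
symmetric powers and tori. One has to describe the fibres of this map and to
know that it is surjective and locally trivial. The codimension of the fibres
is then found by additional blowing-ups and the Hoskin--Deligne formula.
Moyano-Fern\'andez \cite{MF} extended this proof to perfect fields and supplied
steps omitted in \cite{CDG}. Gorsky \cite{Gor} took the formula as a starting
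point and turned it into a finite algorithm.

Here we keep the partition of $\PP\OO$ used in \cite{CDG}, whose parts index
the summands of the formula, but we measure each part by means of a
\emph{linear} map. This map restricts a function to the exceptional divisor and
takes its jets along some of the branches. To see that it is onto, we take a
product of curvettes and move one factor at a time: the resulting functions
give a triangular basis of the target (Lemma~\ref{lemma1}). This observation
replaces the map $\mathsf{Init}$, the study of its fibres, its local triviality
and the additional blowing-ups, and it also proves the required codimension
formula. Only basic properties of point blowing-ups are assumed.

Products of curvettes are a standard tool in this subject, used for example in
\cite{duke,CDG,MF}. The closest precedent for the linear point of view is
N\'emethi's work on divisorial filtrations (\cite{Nem}; see also
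\cite[Section~2]{NN}). The space $W_\ww$ of Section~\ref{sec2} appears there,
together with the product formula of Theorem~\ref{theo3} for the classes of its
arrangement complements. For rational singularities, the surjectivity of the
restriction to $W_\ww$ (the case $l=0$ of Lemma~\ref{lemma1}) is obtained there
from vanishing theorems. What we add is the interpolation basis, which needs no
cohomology and also controls the orders on the branches of $C$. The three
theorems below are those of \cite{CDG}, with the same numbers.

\section{The generalized Euler characteristic and linear maps.}\label{sec1}

We write $[Y]$ for the class of a constructible set $Y$ in the Grothendieck
ring of complex varieties localized at $\LL=[\C]$, and put $q=\LL^{-1}$. Let
$\mathfrak m\subset\OO$ be the maximal ideal and let
$d(p)=\dim\OO/\mathfrak m^{p+1}$.

\begin{definition}
A constructible set $Y\subset\PP(\OO/\mathfrak m^{p+1})$ determines the
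\emph{cylindric} set $X\subset\PP\OO$ of functions whose $p$-jet is nonzero and
represents a point of $Y$. One puts $\chi_g(X)=[Y]\cdot\LL^{1-d(p)}$. The
\emph{generalized Poincar\'e series} of $C$ is
$$
P_g(\ut,q)=\int_{\PP\OO}\ut^{\,\vv(g)}\,d\chi_g
=\sum_{\vv\in\Z_{\ge0}^r}\chi_g\bigl(\{g\in\PP\OO:\vv(g)=\vv\}\bigr)\,
\ut^{\,\vv}.
$$
\end{definition}

\begin{remark}
With this normalization the units have measure $1$, as they do in the formulae
of \cite[Sections 2--4]{CDG}. The definition printed in Section~1 of
\cite{CDG} has $\LL^{-d(p)}$ in place of $\LL^{1-d(p)}$; read literally, it
multiplies the whole series by $q$.
\end{remark}

Let $J\subset\OO$ be a vector subspace and let $\rho:J\to T$ be a surjective
linear map whose kernel contains $\mathfrak m^{p+1}$. For a constructible
$\C^*$-invariant set $Z\subset T\setminus\{0\}$ one has
\begin{equation}\label{linear}
\chi_g\bigl(\rho^{-1}(Z)/\C^*\bigr)
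=q^{\,\operatorname{codim}J+\dim T-1}\cdot[Z/\C^*].
\end{equation}
Indeed, on $p$-jets the linear projection $\rho^{-1}(Z)/\C^*\to Z/\C^*$ is a
vector bundle of rank $d(p)-\operatorname{codim}J-\dim T$.

\section{Restriction of functions to the exceptional divisor.}\label{sec2}

Let $\pi:(\X,\D)\to(\C^2,0)$ be a composition of $s\ge1$ blowing-ups of points
over the origin. The divisor $\D=E_1\cup\ldots\cup E_s$ is a tree of projective
lines with normal crossings. The matrix $(m_{ij})=-(E_i\circ E_j)^{-1}$ has
positive integer entries; let $\mm_i$ be its $i$th row. By $E_i^\bullet$ we
denote the set of points of $E_i$ at which $\D$ is smooth. A \emph{curvette} is
a smooth curve germ transversal to $\D$ at such a point.

For $g\ne0$, write the divisor of $g\circ\pi$ as $\sum_i w_i(g)E_i+\Gamma_g$,
where $\Gamma_g$ is the strict transform, taken with multiplicities. Any finite
sum of irreducible curve germs at points of $\D$, none contained in $\D$, is of
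the form $\Gamma_g$: take for $g$ the product of the equations of their images
in $(\C^2,0)$. For $\ww\in\Z^s$, put $a_i(\ww)=-\sum_j(E_i\circ E_j)\,w_j$. A
principal divisor has degree zero on every $E_i$, so
\begin{equation}\label{degree}
\Gamma_g\circ E_i=a_i(\ww(g)),\qquad\text{that is,}\qquad
\ww(g)=\sum_{i=1}^s(\Gamma_g\circ E_i)\,\mm_i.
\end{equation}

Let $J^D(\ww)=\{g\in\OO:\ww(g)\ge\ww\}$ and $h^D(\ww)=\dim\OO/J^D(\ww)$. A
function $g\in J^D(\ww)$ defines a section $\bar g$ of the line bundle
$\cL=\OO_\X(-\sum w_iE_i)$ near $\D$. Locally, $\bar g$ is $g\circ\pi$ divided
by an equation of $\sum w_iE_i$. It depends linearly on $g$, and it vanishes
identically on $E_i$ exactly when $w_i(g)>w_i$. If $\ww(g)=\ww$, its divisor of
zeroes is $\Gamma_g$.

The bundle $\cL$ has degree $a_i=a_i(\ww)$ on $E_i$. Suppose that all
$a_i\ge0$. In an affine coordinate on $E_i$, a section of $\cL|_{E_i}$ is a
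polynomial $p_i$ of degree at most $a_i$, and its order at infinity is
$a_i-\deg p_i$. Let $W_\ww$ be the space of tuples $(p_1,\ldots,p_s)$ of such
sections which agree at the double points of $\D$. Thus $\bar g|_\D\in W_\ww$.
To construct an element of $W_\ww$, one can choose any section on any one
component and then proceed along the tree. On each new component, the value at
exactly one point is prescribed. Therefore
\begin{equation}\label{dimW}
\dim W_\ww=1+\sum_{i=1}^s a_i,\quad
\text{and each projection $W_\ww\to H^0(E_i,\cL|_{E_i})$ is onto.}
\end{equation}

\section{The series $P_g(\ut,q)$ from an embedded resolution.}\label{sec3}

Now let $\pi$ be an embedded resolution of $C$. For $k\in K_0=\{1,\ldots,r\}$,
the strict transform $\widetilde C_k$ of $C_k$ is a curvette at a point
$P_k\in E_{i(k)}^\bullet$, and these points are distinct. Let $I_0$ be the set
of pairs $\sigma=(i(\sigma),j(\sigma))$, $i(\sigma)<j(\sigma)$, for which
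$E_{i(\sigma)}$ and $E_{j(\sigma)}$ meet, and let $P_\sigma$ be their common
point. We call the points $P_\sigma$ and $P_k$ \emph{special}. Removing them
from $E_i$ leaves a set $E_i^\circ$. Put $e_i=1-\chi(E_i^\circ)$, so that $E_i$
carries $e_i+1\ge1$ special points.

For $I\subset I_0$ and $K\subset K_0$, let $\cN_{I,K}$ be the set of
collections $\n$ of integers
$$
n_i\ge0\ \ (1\le i\le s),\qquad
n'_\sigma,\,n''_\sigma>0\ \ (\sigma\in I),\qquad
\widetilde n'_k,\,\widetilde n''_k>0\ \ (k\in K).
$$
The numbers with indices $\sigma\notin I$ or $k\notin K$ are understood to be
zero. Put
\begin{gather*}
\widehat n_i=n_i+\sum_{i(\sigma)=i}n'_\sigma+\sum_{j(\sigma)=i}n''_\sigma
+\sum_{i(k)=i}\widetilde n'_k,\\
\ww(\n)=\sum_{i=1}^s\widehat n_i\,\mm_i,\qquad
v_k(\n)=w_{i(k)}(\n)+\widetilde n''_k,\\
F(\n)=\frac12\Biggl(\sum_{i,j=1}^s m_{ij}\widehat n_i\widehat n_j
+\sum_{i=1}^s\widehat n_i\Bigl(\sum_{j=1}^s m_{ij}\chi(E_j^\bullet)+1\Bigr)
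\Biggr)+\sum_{k\in K}\widetilde n''_k.
\end{gather*}

\begin{theorem}\label{theo1}
\begin{align*}
P_g(\ut,q)=\sum_{I\subset I_0,\ K\subset K_0}\ \sum_{\n\in\cN_{I,K}}
&q^{F(\n)-\sum_i n_i-\#I-\#K}\,(1-q)^{\#I+\#K}\\
&\times\prod_{i=1}^s\Biggl(\sum_{j=0}^{\min\{n_i,e_i\}}
(-1)^j\binom{e_i}{j}q^j\Biggr)\cdot\ut^{\,\vv(\n)}.
\end{align*}
\end{theorem}

The proof rests on the following lemma, valid for any $\pi$ as in
Section~\ref{sec2}. Let $\gamma_1,\ldots,\gamma_l$ be curvettes at distinct
points and let $b_1,\ldots,b_l\ge0$ be integers. For each $\nu$, fix local
coordinates $(x,y)$ in which $\gamma_\nu=\{x=0\}$ and $\D=\{y=0\}$, and a local
trivialization of $\cL$. Consider the linear map
$$
\rho:J^D(\ww)\longrightarrow
T=W_\ww\oplus\C^{b_1}\oplus\ldots\oplus\C^{b_l}
$$
which records $\bar g|_\D$ and, for each $\nu$, the coefficients of
$y,\ldots,y^{b_\nu}$ in $\bar g|_{\gamma_\nu}$. Its kernel contains a power of
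$\mathfrak m$, since $w_i(g)\ge p$ for $g\in\mathfrak m^p$.

\begin{lemma}\label{lemma1}
Suppose that, for each $i$, one has $a_i=a_i(\ww)\ge0$ and at most $a_i$ of the
curvettes $\gamma_\nu$ meet $E_i$. Then $\rho$ is surjective.
\end{lemma}

\begin{proof}
Adding curvettes with $b_\nu=0$ does not change $\rho$. So we may assume that
exactly $a_i$ of them meet $E_i$. Then $\dim T=1+\sum_\nu(b_\nu+1)$ by
(\ref{dimW}).

Choose $G$ with $\Gamma_G=\gamma_1+\ldots+\gamma_l$. For $0\le b\le b_\nu$,
choose $G_{\nu,b}$ in the same way, but with $\gamma_\nu$ replaced by the
curvette $\{x=\varepsilon y^b\}$, where $\varepsilon\ne0$ is small. (For $b=0$
this is a curvette at a nearby point of the same component.) By (\ref{degree}),
all these functions have the multiplicities $\ww$. There are $\dim T$ of them,
so it suffices to show that their images are linearly independent.

Suppose that $\rho(g)=0$ for $g=\lambda G+\sum\lambda_{\nu,b}G_{\nu,b}$. Then
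$\bar g|_{\gamma_\nu}$ has order greater than $b_\nu$; its constant term
vanishes because $\bar g|_\D=0$. On $\gamma_\nu$, the sections $\bar G$ and
$\bar G_{\mu,b}$ with $\mu\ne\nu$ vanish identically, while $\bar G_{\nu,b}$
has order exactly $b$. Hence all $\lambda_{\nu,b}=0$. Since
$\bar G|_\D\ne0$, also $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
To a function $g$ with all $v_k(g)$ finite we assign, following \cite{CDG}, its
\emph{type} $\n$. It consists of the intersection numbers of $\Gamma_g$
\begin{itemize}
\item with $E_i$, summed over the points of $E_i^\circ$ (this is $n_i$);
\item with $E_{i(\sigma)}$ and $E_{j(\sigma)}$ at $P_\sigma$
(these are $n'_\sigma$ and $n''_\sigma$);
\item with $E_{i(k)}$ and $\widetilde C_k$ at $P_k$
(these are $\widetilde n'_k$ and $\widetilde n''_k$).
\end{itemize}
Then $\n\in\cN_{I,K}$, where $I$ and $K$ list the special points lying on
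$\Gamma_g$. As $\Gamma_g\circ E_i=\widehat n_i$, equation (\ref{degree}) gives
$\ww(g)=\ww(\n)$, and therefore $\vv(g)=\vv(\n)$. Since all $m_{ij}>0$, only
finitely many types have a given $\vv(\n)$. Thus we have to show that the set
$X_\n\subset\PP\OO$ of functions of type $\n$ has as its measure the factor
standing before $\ut^{\,\vv(\n)}$ in the theorem.

Fix $\n\in\cN_{I,K}$ and let $\ww=\ww(\n)$, so that $a_i=\widehat n_i$. Take
the map $\rho$ for the curvettes $\widetilde C_k$ \emph{with $k\in K$ only} and
for $b_k=\widetilde n''_k$. Each of these curvettes contributes
$\widetilde n'_k\ge1$ to $\widehat n_{i(k)}$, so Lemma~\ref{lemma1} applies and
$\rho$ is onto. Let $W_\n\subset W_\ww$ consist of the tuples in which each
$p_i$ is nonzero and has, at every special point of $E_i$, exactly the order
$n'_\sigma$, $n''_\sigma$ or $\widetilde n'_k$ prescribed by $\n$. When
$\ww(g)=\ww$, the local intersection numbers of $\Gamma_g$ with a smooth curve
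are the orders of $\bar g$ on that curve. Hence
$$
X_\n=\rho^{-1}(Z)/\C^*,\qquad\text{where}\quad
Z=W_\n\times\prod_{k\in K}\{(0,\ldots,0,c):c\in\C^*\}\subset T.
$$

Let us describe $W_\n$. Choose a coordinate $z$ on $E_i$ with one special point
at infinity and the others at $z_1,\ldots,z_{e_i}$. The sections with the
prescribed orders are the polynomials
$$
p_i=c_i\,u_i(z)\prod_{j=1}^{e_i}(z-z_j)^{\alpha_j},
\qquad c_i\in\C^*,\quad u_i\in U_i.
$$
Here $\alpha_j$ is the order prescribed at $z_j$, and $U_i$ is the set of monic
polynomials of degree $n_i$ with no root among $z_1,\ldots,z_{e_i}$. The monic
polynomials of degree $n_i$ with $j$ given distinct roots form an affine space
of dimension $n_i-j$ if $j\le n_i$, and there are none otherwise. By inclusion
and exclusion,
\begin{equation}\label{classU}
[U_i]=q^{-n_i}\sum_{j=0}^{\min\{n_i,e_i\}}(-1)^j\binom{e_i}{j}q^j.
\end{equation}
For $\sigma\in I$ the two sections agree at $P_\sigma$ automatically, since
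both vanish there. For $\sigma\notin I$ their agreement determines
$c_{j(\sigma)}/c_{i(\sigma)}$ as an invertible regular function of
$u_{i(\sigma)}$ and $u_{j(\sigma)}$. Deleting the edges $I$ cuts the dual tree
of $\D$ into $\#I+1$ trees, and on each of them exactly one scalar $c_i$
remains free. So
\begin{equation}\label{product}
W_\n\cong(\C^*)^{\#I+1}\times U_1\times\ldots\times U_s,
\end{equation}
where $\C^*$ acts diagonally on the torus. Now (\ref{linear}) and (\ref{dimW})
give
\begin{equation}\label{measure}
\chi_g(X_\n)=q^{\,h^D(\ww)+\sum_i\widehat n_i+\sum_k\widetilde n''_k}\,
(q^{-1}-1)^{\#I+\#K}\prod_{i=1}^s[U_i].
\end{equation}

By (\ref{classU}), the theorem is reduced to checking that the first exponent
in (\ref{measure}) is $F(\n)$. For this we need a form of the Hoskin--Deligne
formula \cite{Hos,Del}. It follows from Lemma~\ref{lemma1} by the familiar
device of raising one multiplicity at a time (cf.\ \cite[Chapter~4]{Cas}).

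\begin{lemma}\label{lemma2}
For any $\pi$ as in Section~\ref{sec2} and any $\ww$ with all
$a_i=a_i(\ww)\ge0$,
$$
2h^D(\ww)=\sum_{i=1}^s w_i\,(a_i+2+E_i\circ E_i).
$$
\end{lemma}

\begin{proof}
We use induction on $s$, starting from $s=0$, where both sides are zero. Let
$E_s$ be created by the last blowing-up. Let $N$ be the set of $i<s$ such that
$E_i$ meets $E_s$, and let $c=\sum_{i\in N}w_i$. Then $a_s=w_s-c$. Contract
$E_s$ and replace $\ww$ by $\ww'=(w_1,\ldots,w_{s-1})$. For $i\in N$ the image
of $E_i$ pulls back to $E_i+E_s$, so $a_i$ increases by $a_s$ and
$E_i\circ E_i$ increases by $1$. For the other $i<s$ nothing changes. Thus the
induction hypothesis applies to $\ww'$, and the right-hand side decreases by
$(w_s-c)(a_s+1)=a_s(a_s+1)$.

For the left-hand side, put $\ww^j=(\ww',c+j)$, $0\le j\le a_s$. Then
$a_s(\ww^j)=j$, and $a_i(\ww^j)\ge a_i\ge0$ for $i<s$. By Lemma~\ref{lemma1}
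with $l=0$ and by (\ref{dimW}), restriction to $E_s$ maps $J^D(\ww^j)$ onto the
polynomials of degree at most $j$. For $j<a_s$ the kernel is $J^D(\ww^{j+1})$.
Moreover $J^D(\ww^0)=J^D(\ww')$, because $w_s(g)\ge\sum_{i\in N}w_i(g)$ for
every $g$. Hence $h^D(\ww)-h^D(\ww')=1+2+\ldots+a_s$, and the left-hand side
also decreases by $a_s(a_s+1)$.
\end{proof}

The component $E_j$ meets $2-\chi(E_j^\bullet)$ others, so
$2+E_j\circ E_j=\chi(E_j^\bullet)+E_j\circ\D$. Also
$\sum_j w_j\,(E_j\circ\D)=-\sum_i a_i$. For $\ww=\ww(\n)$, Lemma~\ref{lemma2}
therefore reads
$$
2h^D(\ww)=\sum_{i,j}m_{ij}\widehat n_i\widehat n_j
+\sum_{i,j}\widehat n_i\,m_{ij}\chi(E_j^\bullet)-\sum_i\widehat n_i.
$$
This says that $h^D(\ww)+\sum_i\widehat n_i+\sum_k\widetilde n''_k=F(\n)$, and
Theorem~\ref{theo1} is proved.
\end{proof}

\section{The divisorial filtration and its extended semigroup.}\label{sec4}

Let $\pi$ be any modification as in Section~\ref{sec2}. We use the notation of
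Section~\ref{sec3} with no curve present, so that $K_0=\emptyset$ and
$e_i=1-\chi(E_i^\bullet)$.

\begin{theorem}\label{theo2}
\begin{align*}
\int_{\PP\OO}\ut^{\,\ww(g)}d\chi_g
=\sum_{I\subset I_0}\ \sum_{\n\in\cN_{I,\emptyset}}
&q^{F(\n)-\sum_i n_i-\#I}\,(1-q)^{\#I}\\
&\times\prod_{i=1}^s\Biggl(\sum_{j=0}^{n_i}(-1)^j\binom{e_i}{j}q^j\Biggr)
\cdot\ut^{\,\ww(\n)}.
\end{align*}
\end{theorem}

\begin{remark}
For $s\ge2$ the inner sum stops at $\min\{n_i,e_i\}$, as it is written in
\cite{CDG}. For $s=1$ one has $e_1=-1$, and the sum is $1+q+\ldots+q^{n_1}$.
\end{remark}

\begin{proof}
The proof of (\ref{measure}) used the presence of $C$ only to ensure that each
$E_i$ has a special point. For $s\ge2$ this is still true. For $s=1$ one has
$W_\n/\C^*=\PP^{n_1}$, so (\ref{measure}) holds with $U_1=\PP^{n_1}$. It
remains to multiply (\ref{measure}) by $\ut^{\,\ww(\n)}$ and to sum over $\n$.
\end{proof}

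Let $\one=(1,\ldots,1)$. The fibre $F_\ww$ of the \emph{extended semigroup} of
the divisorial filtration is the image of $\{g:\ww(g)=\ww\}$ in
$J^D(\ww)/J^D(\ww+\one)$.

\begin{theorem}\label{theo3}
With $x_i=\ut^{\,\mm_i}$, one has
$$
\sum_{\ww\in\Z^s_{\ge0}}[F_\ww/\C^*]\,\ut^{\,\ww}
=\frac{\prod_{(i,j)\in I_0}(1-x_i-x_j+\LL\,x_ix_j)}
{\prod_{i=1}^s(1-x_i)(1-\LL\,x_i)}.
$$
\end{theorem}

\begin{proof}
By (\ref{degree}), $F_\ww$ is empty unless all $a_i(\ww)\ge0$. In that case
Lemma~\ref{lemma1} identifies $J^D(\ww)/J^D(\ww+\one)$ with $W_\ww$, and
$F_\ww$ with the disjoint union of the sets $W_\n$ with $\ww(\n)=\ww$. By
(\ref{product}) and (\ref{classU}),
$$
[W_\n/\C^*]=(\LL-1)^{\#I}\prod_{i=1}^s[U_i],\qquad
\sum_{n_i\ge0}[U_i]\,x^{n_i}=\frac{(1-x)^{e_i}}{1-\LL x}.
$$
Both equalities also hold for $s=1$, with $U_1=\PP^{n_1}$. Summation over all
types gives
$$
\prod_{i=1}^s\frac{(1-x_i)^{e_i}}{1-\LL x_i}\cdot
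\prod_{(i,j)\in I_0}\Bigl(1+\frac{(\LL-1)\,x_ix_j}{(1-x_i)(1-x_j)}\Bigr).
$$
The index $i$ occurs in exactly $e_i+1$ pairs from $I_0$, so this is the stated
fraction.
\end{proof}

\end{document}
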